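\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{\it {\Large Linear stability of an overdetermined fourth order boundary value problem via the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly loaded clamped plate is a ball if the Laplacian of its deflection is constant on the boundary.
For domains close to a ball, Okamoto and Onodera proved a quantitative version of this fact, with an estimate of H\"older type.
We give a short elementary proof of a stronger estimate, which is linear in every dimension.
The solution is written in terms of two harmonic functions, and the boundary conditions then become a pointwise identity with a quadratically small remainder.
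The estimate follows from the maximum principle and an integration along rays.
\end{abstract}

\section{Introduction}
\label{section-introduction}

Let $\Omega\subset\mathbb{R}^n$ ($n\geq2$) be a bounded domain with outer unit normal $\nu$, and let $u$ solve the clamped plate problem
\begin{equation}
\label{dirichlet}
\left\{
\begin{aligned}
 \Delta^2 u&=1 && \text{in} \ \Omega,\\
 u=\frac{\partial u}{\partial \nu}&=0 && \text{on} \ \partial\Omega.
\end{aligned}
\right.
\end{equation}
If $\Omega$ is a ball, then $u$ also satisfies
\begin{equation}
\label{od}
 \Delta u=c \quad \text{on} \ \partial\Omega
\end{equation}
with a constant $c$.
We ask how far $\Omega$ can be from a ball when \eqref{od} holds up to a small error.

The model for this question is the second order problem in which $-\Delta\psi=1$ in $\Omega$, while $\psi$ vanishes and $|\nabla\psi|$ is constant on $\partial\Omega$.
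Serrin \cite{serrin-1971} and Weinberger \cite{weinberger-1971} showed that only balls admit a solution.
Among the quantitative versions of this result, that of Magnanini and Poggesi \cite{magnanini_poggesi-2020} uses an integral identity to bound the difference of two radii with
\begin{equation}
\label{inclusion}
 B_{\rho_1}(z)\subset\Omega\subset B_{\rho_2}(z), \qquad z\in\Omega, \quad 0<\rho_1\leq\rho_2<\infty.
\end{equation}
Gilsbach and Onodera \cite{gilsbach_onodera-2021} obtained a linear estimate in H\"older norms from an implicit function theorem that tolerates a loss of derivatives.

For \eqref{dirichlet} and \eqref{od}, the symmetry of $\Omega$ is a theorem of Bennett \cite{bennett-1986}, and its stability was established by Okamoto and Onodera \cite{okamoto_onodera-2021}.
Following them, we call $\Omega$ {\it $\varepsilon_0$-close} to the unit ball $\mathbb{B}$ {\it in the $C^{l}$-sense} if $\|\Phi-{\rm Id}\|_{C^{l}(\overline{\mathbb{B}})}<\varepsilon_0$ for some $C^l$-diffeomorphism $\Phi:\overline{\mathbb{B}}\to\overline{\Omega}$.
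Their main result \cite[Theorem 1.2]{okamoto_onodera-2021} says that a domain sufficiently close to $\mathbb{B}$ in the $C^{4+\alpha}$-sense satisfies \eqref{inclusion} with
\begin{equation}
\label{known_estimate}
 \rho_2-\rho_1\leq C\left(\|\Delta u-c\|_{L^p(\partial\Omega)}^{\sigma}+\|\Delta u-c\|_{L^\infty(\partial\Omega)}\right).
\end{equation}
Here $1\leq p\leq\infty$ and $0\leq\sigma<\sigma_p$, where
\begin{equation*}
 \sigma_p=\frac{(n+2)p}{n(n+2p-1)} \quad (p<3/2), \qquad \sigma_p=\frac{3}{2n} \quad (p\geq3/2),
\end{equation*}
and $\sigma=\sigma_1$ is allowed if $p=1$ and $n\geq3$.
The proof combines an integral identity, the positivity theorem of Grunau and Robert \cite{grunau_robert-2010}, uniform Schauder estimates for $\Delta^2$, and weighted Poincar\'e and trace inequalities.
As reported in \cite{okamoto_onodera-2021}, Gilsbach and Stollenwerk \cite{gilsbach_stollenwerk-2022} derived an estimate in H\"older norms by the method of \cite{gilsbach_onodera-2021}.
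More recently, Barkatou and El Morsalani \cite{barkatou_elmorsalani-2026} studied the problem by restricting the equations to rays; their quantitative estimates rest on a hypothesis on the tangential terms, which they verify in model cases.

We replace the integral identity by a pointwise one.
Throughout the paper,
\begin{equation*}
 r:=|x|, \qquad \Lambda:=x\cdot\nabla, \qquad w:=8n(n+2)u, \qquad H:=4(n+2)r^2-\Delta w,
\end{equation*}
so that $H$ is harmonic.
If $\Omega$ is star-shaped with respect to the origin and $\rho>0$, we put
\begin{align}
 h(x)&:=\frac18\int_0^1t^{n/2-1}H(tx)\,dt, \label{definition_h}\\
 k_\rho&:=w-(r^2-\rho^2)(r^2+\rho^2-2h). \label{definition_k}
\end{align}
For $\Omega=B_\rho(0)$ one has $w=(r^2-\rho^2)^2$, $h=\rho^2$ and $k_\rho=0$.

\begin{theorem}
\label{theorem-identity}
Let $\Omega$ be a bounded $C^1$-domain, star-shaped with respect to the origin, and let $u\in C^4(\overline{\Omega})$ solve \eqref{dirichlet}.
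For every $\rho>0$, the function $g:=8h+(n+2)\rho^{-2}k_\rho$ is harmonic in $\Omega$, and on $\partial\Omega$ it satisfies
\begin{equation}
\label{boundary_identity}
 g-\Lambda g=\Delta w+\frac{n+2}{\rho^2}(\rho^2-r^2)\left\{3(\rho^2-r^2)+2(h-\rho^2)+2\Lambda h\right\}.
\end{equation}
\end{theorem}

The last term is a product of two factors, each of which vanishes for $\Omega=B_\rho(0)$.
It can therefore be absorbed when $\Omega$ is nearly a ball, and this leads to the main result.

\begin{theorem}
\label{theorem-stability}
There are $\varepsilon_0>0$ and $C>0$, depending only on $n$, with the following property.
If $\Omega$ is $\varepsilon_0$-close to $\mathbb{B}$ in the $C^2$-sense and $u\in C^4(\overline{\Omega})$ solves \eqref{dirichlet}, then \eqref{inclusion} holds for some $z$, $\rho_1$, $\rho_2$ such that
\begin{equation}
\label{stability_estimate}
 \rho_2-\rho_1\leq C\|\Delta u-c\|_{L^\infty(\partial\Omega)} \quad \text{for all} \ c\in\mathbb{R}.
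\end{equation}
In particular, \eqref{known_estimate} holds for all $1\leq p\leq\infty$ and all $\sigma\geq0$.
\end{theorem}

Closeness in the $C^{4+\alpha}$-sense implies closeness in the $C^2$-sense.
Thus Theorem \ref{theorem-stability} contains \cite[Theorem 1.2]{okamoto_onodera-2021}, including its endpoint case, and shows that the first term on the right of \eqref{known_estimate} can be deleted.

\begin{remark}
{\rm
The linear rate is optimal.
Take the ellipsoid $\Omega=\{q<1\}$, where $q=(1+t)^{-2}x_1^2+x_2^2+\dots+x_n^2$ and $t>0$ is small.
Then $u=\gamma_t(1-q)^2$, where $\gamma_t\to1/(8n(n+2))$ as $t\to0$.
On $\partial\Omega$, the function $\Delta u=2\gamma_t|\nabla q|^2$ lies between $8\gamma_t(1+t)^{-2}$ and $8\gamma_t$, and so differs from a constant by $O(t)$.
On the other hand, \eqref{inclusion} forces $\rho_2-\rho_1\geq t$.
}
\end{remark}

Apart from calculus, the proof uses the weak maximum principle for the Laplacian and the interior estimate
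\begin{equation}
\label{interior_estimate}
 \sup_{B_{1/4}(0)}\left(|\nabla v|+|D^2v|\right)\leq C\sup_{B_{1/2}(0)}|v|
\end{equation}
for functions $v$ harmonic in $B_{1/2}(0)$ (see \cite[Chapter 2]{gilbarg_trudinger-2001}).
Here and below, $C$ stands for positive constants depending only on $n$, and $\osc=\sup-\inf$.

Several ideas are borrowed.
Formulas \eqref{definition_h} and \eqref{definition_k} amount to the classical decomposition of Almansi \cite{almansi-1899} for the biharmonic function $w-r^4$.
Placing $z$ at a critical point, and measuring $\rho_2^2-\rho_1^2$ by the oscillation of a harmonic function, are devices of \cite{magnanini_poggesi-2020,okamoto_onodera-2021}; up to normalization, the function used in \cite{okamoto_onodera-2021} is our $H$.
Finally, $\Lambda-1$ acting on harmonic functions in $\mathbb{B}$ is, up to a factor, the linearization of Serrin's problem computed in \cite{gilsbach_onodera-2021}.

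Section \ref{section-identity} contains the proof of Theorem \ref{theorem-identity}.
In Section \ref{section-comparison} we bound $\rho_2^2-\rho_1^2$ by the oscillation of $h$.
In Section \ref{section-oscillation} we estimate this oscillation by integrating along rays, and deduce Theorem \ref{theorem-stability}.

\section{Boundary identity for the Dirichlet problem}
\label{section-identity}

We begin with Almansi's decomposition and the form that the boundary conditions take in it.

\begin{lemma}
\label{lemma-almansi}
Under the assumptions of Theorem \ref{theorem-identity}, the functions $h,k_\rho\in C^2(\overline{\Omega})$ are harmonic in $\Omega$, and
\begin{align}
 4nh+8\Lambda h&=H && \text{in} \ \overline{\Omega}, \label{equation_h}\\
 k_\rho&=(\rho^2-r^2)(r^2+\rho^2-2h) && \text{on} \ \partial\Omega, \label{value_k}\\
 \Lambda k_\rho&=4r^2(h-r^2)-2(\rho^2-r^2)\Lambda h && \text{on} \ \partial\Omega. \label{derivative_k}
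\end{align}
\end{lemma}

\begin{proof}
Differentiation under the integral sign shows that $h$, like $H$, is harmonic and belongs to $C^2(\overline{\Omega})$.
An integration by parts gives
\begin{equation*}
 8\Lambda h(x)=\int_0^1t^{n/2}\frac{d}{dt}H(tx)\,dt=H(x)-4nh(x),
\end{equation*}
which is \eqref{equation_h}.
Since $\Delta r^4=4(n+2)r^2$ and $\Delta(r^2h)=2nh+4\Lambda h$, we get
\begin{equation*}
 \Delta k_\rho=\Delta w-4(n+2)r^2+4nh+8\Lambda h=0.
\end{equation*}
Formulas \eqref{value_k} and \eqref{derivative_k} follow from \eqref{definition_k}, because $w=\Lambda w=0$ on $\partial\Omega$ and $\Lambda r^2=2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-identity}]
By Lemma \ref{lemma-almansi}, $g$ is harmonic.
Equation \eqref{equation_h} can be written as $8(h-\Lambda h)=\Delta w+4(n+2)(h-r^2)$, and therefore
\begin{equation*}
 g-\Lambda g=\Delta w+\frac{n+2}{\rho^2}\left\{4\rho^2(h-r^2)+k_\rho-\Lambda k_\rho\right\}.
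\end{equation*}
By \eqref{value_k} and \eqref{derivative_k}, on $\partial\Omega$ the expression in braces equals
\begin{equation*}
 (\rho^2-r^2)\left\{4(h-r^2)+(r^2+\rho^2-2h)+2\Lambda h\right\}.
\end{equation*}
Collecting terms, we obtain \eqref{boundary_identity}.
\end{proof}

\section{Pointwise comparison estimate}
\label{section-comparison}

The closeness of $\Omega$ to $\mathbb{B}$ enters only through the following three elementary properties.

\begin{lemma}
\label{lemma-geometry}
If $\varepsilon_0=\varepsilon_0(n)$ is small and $\Omega$ is $\varepsilon_0$-close to $\mathbb{B}$ in the $C^2$-sense, then
\begin{itemize}
\item[\rm (i)] $B_{1-\varepsilon_0}(0)\subset\Omega\subset B_{1+\varepsilon_0}(0)$;
\item[\rm (ii)] $\Omega$ is star-shaped with respect to every $z\in B_{1/2}(0)$;
\item[\rm (iii)] $B_{1/2}(x-\nu(x)/2)\subset\Omega$ for every $x\in\partial\Omega$.
\end{itemize}
\end{lemma}

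\begin{proof}
Property (i) holds because $\Phi(0)\in\Omega$ and $\bigl||x|-1\bigr|<\varepsilon_0$ on $\partial\Omega=\Phi(\partial\mathbb{B})$.
The function $\phi:=|\Phi^{-1}|^2-1$ is negative in $\Omega$, vanishes on $\partial\Omega$, and satisfies $|\nabla\phi-2x|+|D^2\phi-2I|\leq C\varepsilon_0$ by the chain rule.
Hence $(x-z)\cdot\nu>0$ on $\partial\Omega$ for $|z|<1/2$.
A ray from $z$ that has left $\Omega$ thus cannot return, which is (ii).

We also have $D^2\phi\leq3I$ in $\Omega$ and $|\nabla\phi|\geq3/2$ on $\partial\Omega$.
Let $x\in\partial\Omega$, let $e$ be a unit vector with $\theta:=-e\cdot\nu(x)>0$, and let $L>0$ be the first number with $x+Le\in\partial\Omega$.
Taylor's formula gives $0=\phi(x+Le)\leq\frac32L(L-\theta)$.
So $x+te\in\Omega$ for $0<t<\theta$, and as $e$ varies these points fill the ball in (iii).
\end{proof}

Whenever the origin lies in $\Omega$, we write
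\begin{equation*}
 \rho_1:=\min_{\partial\Omega}r, \qquad \rho_2:=\max_{\partial\Omega}r, \qquad d:=\rho_2^2-\rho_1^2,
\end{equation*}
so that \eqref{inclusion} holds with the origin as center.
The next estimate comes from evaluating \eqref{derivative_k} at a nearest and at a farthest boundary point.
At the latter we use a barrier in an interior ball, as in Hopf's lemma.

\begin{proposition}
\label{proposition-comparison}
Under the assumptions of Theorem \ref{theorem-identity}, suppose that $\Omega$ has property {\rm (iii)} and that $\rho_2\leq2$.
Then
\begin{equation*}
 d\leq8\osc_\Omega h, \qquad \sup_\Omega|h-\rho_2^2|\leq4\osc_\Omega h.
\end{equation*}
\end{proposition}

\begin{proof}
Put $m:=\min_{\overline{\Omega}}h$ and $\mu:=\rho_2^2-m$.
Both assertions follow from
\begin{equation}
\label{two_sided}
 \frac d2\leq\mu\leq4\osc_\Omega h.
\end{equation}
To prove this, choose $x_1,x_2\in\partial\Omega$ with $|x_i|=\rho_i$.

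Suppose that the first inequality fails, that is, $2m>\rho_1^2+\rho_2^2$.
By \eqref{value_k}, $k_{\rho_1}\geq0$ on $\partial\Omega$, and hence in $\Omega$.
Since $k_{\rho_1}(x_1)=0$, it follows that $\Lambda k_{\rho_1}(x_1)\leq0$.
But \eqref{derivative_k} gives $\Lambda k_{\rho_1}(x_1)\geq4\rho_1^2(m-\rho_1^2)>0$, a contradiction.

In particular $\mu\geq0$.
The function $W:=2\mu(\rho_2^2-r^2)-k_{\rho_2}$ satisfies $-\Delta W=4n\mu\geq0$ in $\Omega$ and, by \eqref{value_k},
\begin{equation*}
 W=(\rho_2^2-r^2)\left\{\rho_2^2-r^2+2(h-m)\right\}\geq0 \quad \text{on} \ \partial\Omega.
\end{equation*}
Thus $W\geq0$ in $\Omega$ and $W(x_2)=0$.
As $\nu(x_2)=x_2/\rho_2$, the ball $B:=B_{1/2}(y)$ with $y:=x_2-x_2/(2\rho_2)$ lies in $\Omega$.
The harmonic function
\begin{equation*}
 V:=W-2\mu\left(\frac14-|x-y|^2\right)
\end{equation*}
is nonnegative on $\partial B$, hence in $B$, and vanishes at $x_2\in\partial B$.
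Using \eqref{derivative_k}, we find
\begin{align*}
 0\geq\Lambda V(x_2)&=-4\mu\rho_2^2-4\rho_2^2\left(h(x_2)-\rho_2^2\right)+2\mu\rho_2\\
 &=2\mu\rho_2-4\rho_2^2\left(h(x_2)-m\right).
\end{align*}
Therefore $\mu\leq2\rho_2\osc_\Omega h$, which completes the proof of \eqref{two_sided}.
\end{proof}

\section{Oscillation inequality for harmonic functions}
\label{section-oscillation}

It remains to recover $g$ from the left hand side of \eqref{boundary_identity}.
The operator $1-\Lambda$ annihilates linear functions, which correspond to translations of $\Omega$.
This accounts for the gradient term in the following inequality.

\begin{lemma}
\label{lemma-rays}
Let $\Omega$ be star-shaped with respect to the origin, with $B_{1/2}(0)\subset\Omega\subset B_2(0)$.
Every harmonic function $g\in C^1(\overline{\Omega})$ satisfies
\begin{equation*}
 \osc_\Omega g\leq C\osc_{\partial\Omega}(g-\Lambda g)+4|\nabla g(0)|.
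\end{equation*}
\end{lemma}

\begin{proof}
Subtracting $g(0)+\nabla g(0)\cdot x$ from $g$ changes $g-\Lambda g$ by a constant, and $\osc_\Omega g$ by at most $4|\nabla g(0)|$.
So we may assume that $g(0)=0$ and $\nabla g(0)=0$.
The function $G:=\Lambda g-g$ is harmonic, with $G(0)=0$ and $\nabla G(0)=0$.
By the maximum principle, $|G|\leq M:=\osc_{\partial\Omega}G$ in $\Omega$.
It follows that $|G(x)|\leq CM|x|^2$: this is clear for $|x|\geq1/4$, and for $|x|<1/4$ it is a consequence of \eqref{interior_estimate} and Taylor's formula.
Hence, for $x\in\Omega$,
\begin{equation*}
 |g(x)|=\left|\int_0^1\frac{d}{dt}\,\frac{g(tx)}{t}\,dt\right|=\left|\int_0^1\frac{G(tx)}{t^2}\,dt\right|\leq CM,
\end{equation*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-stability}]
Put $\delta:=\osc_{\partial\Omega}\Delta w$.
For every $c$ we have $\delta\leq16n(n+2)\|\Delta u-c\|_{L^\infty(\partial\Omega)}$, so it suffices to find a center for which $\rho_2-\rho_1\leq C\delta$.
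If $\delta\geq\varepsilon_0$, the origin is such a center by Lemma \ref{lemma-geometry} (i).
Assume from now on that $\delta<\varepsilon_0$.
Wherever the origin is placed in $\Omega$, the maximum principle gives
\begin{equation}
\label{oscillation_H}
 \osc_\Omega H\leq4(n+2)d+\delta.
\end{equation}

Let $z$ be a minimum point of $\Delta w$ in $\overline{\Omega}$.
In the original coordinates $d\leq4\varepsilon_0$, and the inequality $\Delta w(z)\leq\Delta w(0)$ together with \eqref{oscillation_H} yields
\begin{equation*}
 4(n+2)|z|^2\leq H(z)-H(0)\leq C\varepsilon_0.
\end{equation*}
For small $\varepsilon_0$, therefore, $z$ is an interior point and $\nabla\Delta w(z)=0$.
We move the origin to $z$, and define $r$, $\Lambda$, $H$, $h$, $k_\rho$, $\rho_i$ and $d$ with respect to the new origin.
By Lemma \ref{lemma-geometry}, $\Omega$ is star-shaped with respect to it and $|\rho_i-1|\leq C\sqrt{\varepsilon_0}$.
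Thus Theorem \ref{theorem-identity}, Proposition \ref{proposition-comparison} and Lemma \ref{lemma-rays} apply, and
\begin{equation}
\label{smallness}
 d+\delta\leq C\sqrt{\varepsilon_0}.
\end{equation}
Moreover $\nabla H(0)=0$, so that $\nabla h(0)=0$ by \eqref{definition_h}.

Formula \eqref{definition_h} also gives $4n\osc_\Omega h\leq\osc_\Omega H$.
Since $8\Lambda h=H-4nh$ vanishes at the origin, we get $8|\Lambda h|\leq2\osc_\Omega H$.
By Proposition \ref{proposition-comparison} and \eqref{oscillation_H},
\begin{equation}
\label{first_order}
 |h-\rho_2^2|+|\Lambda h|\leq C(d+\delta) \quad \text{in} \ \overline{\Omega}.
\end{equation}
Now take $\rho=\rho_2$ in Theorem \ref{theorem-identity}, so that $0\leq\rho^2-r^2\leq d$ on $\partial\Omega$.
Inserting \eqref{first_order} into \eqref{value_k} and \eqref{boundary_identity}, and applying the maximum principle to $k_\rho$, we obtain
\begin{equation*}
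 \sup_\Omega|k_\rho|\leq Cd(d+\delta), \qquad \osc_{\partial\Omega}(g-\Lambda g)\leq\delta+Cd(d+\delta).
\end{equation*}
Since $\nabla h(0)=0$, the first of these bounds and \eqref{interior_estimate} give
\begin{equation*}
 |\nabla g(0)|=(n+2)\rho^{-2}|\nabla k_\rho(0)|\leq Cd(d+\delta).
\end{equation*}
Proposition \ref{proposition-comparison}, the definition of $g$ and Lemma \ref{lemma-rays} now show that
\begin{equation*}
 d\leq8\osc_\Omega h\leq\osc_\Omega g+C\sup_\Omega|k_\rho|\leq C\delta+Cd(d+\delta).
\end{equation*}
By \eqref{smallness}, the last term is at most $d/2$ if $\varepsilon_0=\varepsilon_0(n)$ is small enough.
Hence $d\leq C\delta$, and $\rho_2-\rho_1=d/(\rho_1+\rho_2)\leq C\delta$.
\end{proof}

\end{document}
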